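\documentclass[12pt, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Element orders and composition factors]{No nonabelian composition factor is recognizable by counting element orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two finite groups have the same order type if, for every $n$, they contain equally many elements of order $n$. A finite simple group is determined by much less than its order type, and Thompson asked whether the order type of an arbitrary finite group determines its solvability. Counterexamples involving $L_3(2)$ were recently found by computer. We prove that for every finite group $G$, some extension of a metabelian group by $G$ has the order type of a metabelian group, and so does $G^k\times A$ for some $k\geq1$ and some metabelian group $A$. We also describe, up to taking powers, all quotients of the functions that count solutions of $x^n=1$ in finite groups.
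\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ and a positive integer $n$, put
$$
e_G(n)=|\{x\in G : x^n=1\}|.
$$
By M\"obius inversion, $e_G=e_H$ if and only if $G$ and $H$ have equally many elements of each order. In this case $G$ and $H$ are said to have the same {\em order type}. The order type determines both $|G|$ and the {\em spectrum} of $G$, the set of its element orders. We ask how much of the structure of a finite group can be recovered from these data.

A simple group can be recovered completely. Shi conjectured in 1987 that it is determined by its order and spectrum, and the proof was finished in \cite{VGM}. The spectrum alone is nearly enough. Grechkoseeva, Staroletov and Vasil'ev \cite{GSV} have just completed the proof that, outside an explicit list of exceptions, a finite group with the spectrum of a nonabelian simple group $S$ is almost simple with socle $S$. The hardest part of that long project was to identify the nonabelian composition factor of a group from its element orders. The same has been done for some direct powers of simple groups \cite{YGSV}. See \cite{Survey} for the history and \cite{LSY,Vas} for recent work on related invariants.

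Can the composition factors of an arbitrary finite group be identified in this way? The spectrum is too coarse, since a large direct power of $S$ has the order and spectrum of an abelian group. This effect disappears when the elements are counted, because
\begin{equation}\label{e:mult}
e_{G\times H}=e_Ge_H,
\end{equation}
and so no direct factor is absorbed by the others. In 1987, Thompson asked whether a group with the order type of a solvable group must be solvable \cite[Problem~12.37]{Kou}.

The question was open until 2024, when Piwek \cite{Piw} used \eqref{e:mult} and a computer search for multiplicative relations between the functions $e_G$ of small groups. He found a counterexample of order $2^{365}\cdot3^{105}\cdot7^{104}$, and M\"uller \cite{Mul} then found one of order $2^{13}\cdot3^4\cdot7^3$. In both examples the nonabelian composition factor is $L_3(2)$, and we know of no earlier general construction. It remained possible that these are accidents of a small group, like the small exceptions in \cite{GSV}, and that the order type detects all sufficiently large simple groups. Our main result is that it detects none of them.

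\begin{theorem}\label{t:main}
Let $G$ be a finite group.
\begin{enumerate}
\item There is a split extension $N\rtimes G$, where $N$ is a finite metabelian group, that has the order type of a metabelian group.
\item There are an integer $k\geq1$ and a finite metabelian group $A$ such that $G^k\times A$ has the order type of a metabelian group.
\item If $G$ is the alternating group $A_5$, $A$ is a finite solvable group, and $G^k\times A$ has the order type of a solvable group, then $k$ is even.
\end{enumerate}
\end{theorem}

\begin{rem}
By (i), every nonabelian simple group is the unique nonabelian composition factor of some counterexample to Thompson's question. Moreover, by (i) and \eqref{e:mult}, for any finite groups $G_1,\dots,G_m$ there are metabelian groups $N_i$ such that all the groups $N_i\rtimes G_i$ have one and the same order type.
\end{rem}

\begin{rem}
A group is nilpotent exactly when, for every prime $p$, the number of its $p$-elements is the order of a Sylow $p$-subgroup. So one cannot ask for the order type of an abelian or nilpotent group in (i) and (ii). Item (iii), which rests on quadratic reciprocity, shows that one cannot always take $k=1$ in (ii).
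\end{rem}

\begin{rem}
The regular representations of two groups of order $m$ and of the same order type meet each conjugacy class of the symmetric group $S_m$ in equally many elements. Hence their fixed fields in an $S_m$-extension of $\Q$ have the same Dedekind zeta function, see \cite{Per}. Thus for every finite group $G$, there are number fields $K$ and $K'$ with the same zeta function and a common Galois extension $F$ such that $\operatorname{Gal}(F/K)$ is metabelian, while $G$ is a direct factor of $\operatorname{Gal}(F/K')$.
\end{rem}

The proof uses neither a computer nor the classification of finite simple groups. Its core is the next statement, which concerns metabelian groups only. We write $\Q_+$ for the multiplicative group of positive rationals. For $a\in\Q_+$, the congruence $a\equiv1\pmod J$ means that the numerator and denominator of $a$ are coprime to $J$ and congruent modulo~$J$.

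\begin{theorem}\label{t:cong}
Let $E$ be a positive integer with at least two prime divisors. There is a positive integer $J$ with the following property. If $f$ is a function from the set of divisors of $E$ to $\Q_+$ such that $f(1)=f(E)=1$ and $f(n)\equiv1\pmod J$ for all $n$, then $f=e_B/e_A$ for some finite metabelian groups $A$ and $B$ of exponent dividing~$E$.
\end{theorem}

So all obstructions are congruences, and they can be examined one prime at a time. Up to taking powers, this leads to a complete answer.

\begin{theorem}\label{t:span}
Let $m$ be a positive integer, and let $f$ be a function from the positive integers to $\Q_+$ such that $f(n)$ depends only on the greatest common divisor of $n$ and $m$. The following are equivalent.
\begin{enumerate}
\item $f^k=e_B/e_A$ for some $k\geq1$ and finite metabelian groups $A$ and $B$.
\item $f^k=e_B/e_A$ for some $k\geq1$ and finite groups $A$ and $B$.
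\item Whenever $n$ divides $m$ and a prime $r$ not dividing $n$ occurs in the factorization of $f(n)$, each of $n$ and $m/n$ has a prime divisor that is congruent to neither $0$ nor $1$ modulo $r$.
\end{enumerate}
\end{theorem}

Let us describe the proof of Theorem~\ref{t:cong}. The idea of working in the group generated by the functions $e_G$ is Piwek's. For suitable subdirect products of Frobenius groups, the values of $e_G$ are values of the weight enumerator of a linear code. We need these values to be plentiful enough to satisfy multiplicative relations, and we show that they nearly fill an arithmetic progression of length $X^{1-o(1)}$ in $[1,X]$.

To this end, we make a coset of a code compute the digits of a given number. An arithmetic circuit can store a table of size $N$ using $O(\sqrt N)$ multiplications, so the computation takes up a negligible part of the code. We have no control over the enumerator of the code itself, and we make it constant by the pigeonhole principle and concentration of measure. Finally, the argument of the linearity test of Blum, Luby and Rubinfeld \cite{BLR} shows that a homomorphism of $\Q_+$ which is nearly constant on such progressions is defined by congruences.

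\section{Preliminaries}\label{s:pre}

\subsection{Number-theoretical results}

We denote by $(a,b)$ the greatest common divisor of $a$ and $b$, by $\rad a$ the product of the primes dividing $a$, by $d(a)$ the number of divisors of $a$, and by $\varphi$ Euler's function. For a prime $r$, we write $v_r$ for the $r$-adic valuation, $\Z_r$ for the $r$-adic integers and $\Q_r$ for their field of fractions. The cyclic group of order $a$ is $C_a$.

\begin{lemma}\label{l:shiu}
If $X\geq2$, $J\leq X^{1/2}$ and $(u,J)=1$, then the sum of $d(x)^4$ over the positive integers $x\leq X$ with $x\equiv u\pmod J$ is $O(X(\log X)^{15}/\varphi(J))$.
\end{lemma}

\begin{proof}
This is \cite[Theorem~1]{Shiu} for the multiplicative function $d^4$.
\end{proof}

Let $\psi$ be a homomorphism from $\Q_+$ to an additively written abelian group. We call $\psi$ a {\em congruence homomorphism} if there is $J$ such that $\psi(a)=0$ whenever $a\equiv1\pmod J$. In the next lemma and in Lemma~\ref{l:progression}, the asymptotic notation refers to an integer parameter $\kappa\to\infty$, and
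$$
L=2^{5\kappa}.
$$

\begin{lemma}\label{l:blr}
Let $\psi$ be a homomorphism from $\Q_+$ to an abelian group. Suppose that for all large $\kappa$, we are given positive integers $u$, $J$, $H$, depending on $\kappa$, such that
\begin{enumerate}
\item $L/2\leq\log H=O(L)$, $\log J=o(L)$, $\rad J\leq L^{O(1)}$, and $u\leq L^{O(1)}JH$;
\item every prime outside some finite set is coprime to $J$ for infinitely many $\kappa$;
\item $\psi(u+Jy)$ has the same value for all but at most $e^{-\sqrt L}H$ integers $y\in[0,H)$.
\end{enumerate}
Then $\psi$ is a congruence homomorphism.
\end{lemma}

\begin{proof}
Dividing $u$ and $J$ by $(u,J)$ preserves the hypotheses, so let $(u,J)=1$. Fix a large $\kappa$, and put $X=u+J(H-1)$ and $b=\lfloor X^{1/3}\rfloor$. Let $\Lambda$ be the largest multiple of $J$ with $b-\Lambda\geq u^{1/3}$. Since $X^{1/3}-u^{1/3}\geq(X-u)/(3X^{2/3})$, it follows from (i) that $\Lambda\geq X^{1/3}L^{-O(1)}$.

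Let $I$ be the set of integers in $(b-\Lambda,b]$ that are coprime to $J$. It has exactly $\Lambda/J$ elements in each invertible class modulo $J$. Let $\Omega$ be the set of triples $(x_1,x_2,x_3)\in I^3$ with $x_1x_2x_3\equiv u\pmod J$. As $J/\varphi(J)\leq\rad J$, we have
$$
|\Omega|=\varphi(J)^2\Lambda^3/J^3\geq HL^{-O(1)}.
$$
The product of any triple in $\Omega$ is $u+Jy$ with $0\leq y<H$, and a number $x$ is the product of at most $d(x)^2$ triples. By the Cauchy--Schwarz inequality and Lemma~\ref{l:shiu}, at most $e^{-\sqrt L/2}HL^{O(1)}$ triples give an exceptional $y$ in (iii). Hence $\psi(x_1)+\psi(x_2)+\psi(x_3)$ is constant on all but a fraction $\delta=e^{-\sqrt L/3}$ of $\Omega$.

Take $a\in(\Z/J\Z)^\times$. Choose $(x,x')$ and $(z,z')$ independently and uniformly among the pairs in $I^2$ with $x'\equiv ax$ and $z'\equiv az$. Then choose $w\in I$ uniformly subject to $xz'w\equiv u$. Both $(x,z',w)$ and $(x',z,w)$ are uniformly distributed on $\Omega$, so
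$$
\psi(x')-\psi(x)=\psi(z')-\psi(z)
$$
with probability at least $1-2\delta$. Therefore, $\psi(x')-\psi(x)$ takes a certain value $\chi(a)$ with probability at least $1-2\delta$. Considering random $x$, $x'\equiv ax$ and $x''\equiv a'x'$, and using $6\delta<1$, we see that $\chi(aa')=\chi(a)+\chi(a')$. Put $\psi'=\psi-\chi$ on the positive integers coprime to $J$. Averaging over $a$ shows that $\psi'$ agrees at two independent random elements of $I$ with probability at least $1-2\delta$. Thus $\psi'$ is constant on $I$ outside a set of size at most $2\delta\Lambda$.

Suppose that $k$ and $k'$ are coprime to $J$ and
$$
0<k<k'\leq\exp(2L^{1/3}),\qquad k'/k\leq1+\Lambda/(2b).
$$
The interval $((b-\Lambda)/k,\,b/k']$ has length at least $\Lambda/(2k')$. So it contains at least $\Lambda/(4k'\rad J)>4\delta\Lambda$ integers $x$ coprime to $J$. For all of them $kx,k'x\in I$, and for one of them $\psi'(kx)=\psi'(k'x)$. Hence $\psi'(k)=\psi'(k')$.

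Choose $k_0\leq L^{O(1)}$ coprime to $J$ with $k_0\geq 2b(\rad J)/\Lambda$. Consecutive integers coprime to $J$ differ by at most $\rad J$, so $\psi'$ is constant on those between $k_0$ and $\exp(2L^{1/3})$. Comparing $k_0$ with $kk_0$, we obtain
\begin{equation}\label{e:psichi}
\psi(k)=\chi(k)\quad\text{if } (k,J)=1 \text{ and } 1\leq k\leq\exp(L^{1/3}).
\end{equation}

Now write $J_\kappa$ and $\chi_\kappa$ for $J$ and $\chi$, and put $Q=J_\kappa J_{\kappa+1}$. The kernel of reduction modulo $(Q,(\rad Q)^3)$ lies in the Frattini subgroup of $(\Z/Q\Z)^\times$. So this group is generated by positive integers not exceeding $(\rad Q)^3\leq L^{O(1)}$. By \eqref{e:psichi}, $\chi_\kappa$ and $\chi_{\kappa+1}$ agree on it. Thus the maps $\chi_\kappa$, for all $\kappa$ starting from some $\kappa_0$, induce the same homomorphism of $\prod_r\Z_r^\times$. By (ii) and \eqref{e:psichi}, we have $\psi(r)=\chi_{\kappa_0}(r)$ for all but finitely many primes $r$, and the lemma follows.
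\end{proof}

\subsection{Circuits and weight enumerators}

In this subsection, $\ell$ is a fixed prime and $\F$ is the field of order $\ell$. A {\em code} is a subspace of some $\F^N$. The {\em weight} of a vector is the number of its nonzero coordinates. For $Z\subseteq\F^N$, the {\em weight enumerator} $W_Z(x)$ is the polynomial in which the coefficient of $x^i$ is the number of vectors of weight $i$ in $Z$.

A {\em circuit} of size $s$ with $m$ inputs is a list $\alpha_1,\beta_1,\dots,\alpha_s,\beta_s,\gamma$ of affine forms over $\F$ in variables $z_1,\dots,z_m,g_1,\dots,g_s$, where $\alpha_j$ and $\beta_j$ do not involve $g_j,\dots,g_s$. Given $z\in\F^m$, the equations $g_j=\alpha_j\beta_j$ determine $g_1,\dots,g_s$ in turn. The circuit {\em accepts} $z$ if $\gamma=0$ for these values. So the size counts multiplications, and affine operations are free. The list of linear parts of the forms is the {\em wiring} of the circuit.

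The first lemma is a version of the known square root bound on multiplicative complexity, cf.~\cite{BPP}.

\begin{lemma}\label{l:table}
Let $m,b\geq1$ and let $M$ be a power of $2$. There is $s=O(\sqrt{2^mM}+bm)$, with the implied constant depending only on $\ell$, for which the following holds. For any $Z_1,\dots,Z_M\subseteq\{0,1\}^m$, there is a wiring of size $s$ such that every subset of $\{0,1\}^m$ that differs from some $Z_i$ in at most $b$ points is the set accepted by a circuit with this wiring.
\end{lemma}

\begin{proof}
Encode $i$ by $\log_2M$ bits, and let $F(z,i)\in\{0,1\}$ indicate whether $z\in Z_i$. Divide the bits of $(z,i)$ into two strings $z'$ and $z''$ whose lengths differ by at most $1$. For a binary string $\xi$, let $\delta_\xi(z')$ be the product of factors $z'_j$ and $1-z'_j$ that indicates whether $z'=\xi$. Adding one variable at a time, we compute all $\delta_\xi(z')$ and $\delta_\eta(z'')$ with $O(\sqrt{2^mM})$ multiplications. One more multiplication for each $\xi$ gives
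$$
F=\sum_\xi\delta_\xi(z')\Bigl(\sum_\eta F(\xi,\eta)\delta_\eta(z'')\Bigr).
$$
We treat the bits of $i$ as constants, so they do not affect the wiring.

Let $F'$ be the sum of $F$ and $b$ terms of the form $\epsilon\prod_j(1-(z_j-a_j)^2)$, where $\epsilon\in\{0,\pm1\}$ and $a\in\{0,1\}^m$. Each term costs $2m$ multiplications, and $\epsilon$ and $a_j$ occur only as constant terms. These terms allow us to alter $F$ at any $b$ points of $\{0,1\}^m$. With $O(m)$ further multiplications we compute
$$
\gamma=1-F'\prod_j\bigl(1-(z_j^2-z_j)^{\ell-1}\bigr),
$$
which vanishes exactly when $z\in\{0,1\}^m$ and $F'=1$.
\end{proof}

\begin{lemma}\label{l:code}
Fix integers $m,s,\kappa,h\geq1$ and $w_1,\dots,w_m\geq0$. For $z\in\F^m$, let $\|z\|$ be the sum of $w_j$ over all $j$ with $z_j\neq0$. To every circuit of size $s$ with $m$ inputs, one can assign a code $\cC$ and a vector $c\notin\cC$ with the following properties.
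\begin{enumerate}
\item The code $\cC$ depends only on the wiring. It has at most $\ell^{m+2s}$ vectors, each of weight at most $\sum w_j+\ell m+\ell^8\kappa s$.
\item If $Z$ is the accepted set, $T=x^{\ell^3\kappa}$ and $h'=h+(\ell-1)m+\ell^3(\ell^4-\ell^2-1)\kappa s$, then
$$
W_{c+\cC}(x)=x^{h'}\Bigl(\frac{(T+\ell^2-1)^s-(T-1)^s}{\ell}\sum_{z\in\F^m}x^{\|z\|}+(T-1)^s\sum_{z\in Z}x^{\|z\|}\Bigr).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the space of all $(z,g,\xi)\in\F^m\times\F^s\times\F^s$ satisfying $\xi_1+\dots+\xi_s=\gamma(z,g)$, with coordinates $z,g,\xi_1,\dots,\xi_{s-1}$. Put
$$
v_j=(\alpha_j,\beta_j,g_j,\xi_j),\qquad \Gamma=\{(a,b,ab,0) : a,b\in\F\}\subset\F^4.
$$
We list the following affine forms on this space:
\begin{itemize}
\item for each $j\leq m$, the form $z_j$ taken $w_j$ times, and the forms $z_j-a$ for all $a\in\F$;
\item for each $j\leq s$, each $v\in\F^4\setminus\Gamma$ and each nonzero linear form $\lambda$ on $\F^4$ up to scalars, the form $\lambda(v_j-v)$ taken $\kappa$ times;
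\item the constant $1$ taken $h$ times.
\end{itemize}
They define an injective affine map into some $\F^N$. Let $\cC$ be the image of its linear part, and let $c$ be its constant term. Then (i) holds, and $c\notin\cC$ because of the last $h$ coordinates.

Exactly $\ell^3$ of the forms $\lambda$ are nonzero at a given nonzero vector. So the forms of the second kind with a given $j$ contribute $\ell^3\kappa(\ell^4-\ell^2-1)$ to the weight if $v_j\notin\Gamma$, and $\ell^3\kappa$ more if $v_j\in\Gamma$. Writing $[\,\cdot\,]$ for the indicator of a condition, we get $W_{c+\cC}(x)=x^{h'}\sum_zx^{\|z\|}\Sigma_z$, where
$$
\Sigma_z=\frac1\ell\sum_\chi\sum_{g\in\F^s}\chi(-\gamma(z,g))\prod_{j=1}^s\sum_{\xi_j\in\F}\chi(\xi_j)T^{[v_j\in\Gamma]}
$$
and $\chi$ runs over the additive characters of $\F$.

If $\chi$ is trivial, the inner sum is $\ell+(T-1)[g_j=\alpha_j\beta_j]$. Summing over $g_s,\dots,g_1$ in this order gives $(T+\ell^2-1)^s$. If $\chi$ is nontrivial, the inner sum is $(T-1)[g_j=\alpha_j\beta_j]$, so only the vector $g$ computed by the circuit survives. The nontrivial characters together give $(T-1)^s(\ell[z\in Z]-1)$. This proves (ii).
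\end{proof}

\begin{lemma}\label{l:progression}
Let $t\geq2$ be an integer and $\Theta$ a finite set of nonnegative integers with $t\notin\Theta$. For all large $\kappa$, there are positive integers $u$, $w$, $J$, $H$, a set $Y\subseteq\{0,\dots,H-1\}$, and, for every $y\in Y$, a code $\cC_y$ and a vector $c_y\notin\cC_y$ such that
\begin{enumerate}
\item $W_{\cC_y}(t)=u$ and $W_{c_y+\cC_y}(t)=w+Jy$;
\item for $\theta\in\Theta$, the numbers $W_{\cC_y}(\theta)$ and $W_{c_y+\cC_y}(\theta)$ do not depend on $y$;
\item $|Y|\geq(1-e^{-\sqrt L})H$;
\item $L/2\leq\log H=O(L)$, $\log J=o(L)$, $\rad J\leq L^{O(1)}$, and $u+w\leq L^{O(1)}JH$;
\item every prime outside some finite set is coprime to $J$ for infinitely many $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R(x)=\prod_{\theta\in\Theta}(x-\theta)^2$, $N=L-\deg R$ and $H=t^N$. We identify an integer $y\in[0,H)$ with its string of digits $(y_0,\dots,y_{N-1})$ in base $t$, and denote by $\Omega$ the set of all such strings. There is an integer $a\geq1$, independent of $\kappa$ and $y$, such that
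$$
P_y(x)=2^{a-1}(1+x+\dots+x^{L-1})+R(x)\sum_{i<N}y_ix^i
$$
has all its coefficients in $[0,2^a]$. Note that $\deg P_y<L$.

Let $m=5\kappa+a$. Put $w_j=2^{j-1}$ for $j\leq5\kappa$ and $w_j=0$ for the remaining $j$. Let $Z_y$ consist of those $z\in\{0,1\}^m$ whose last $a$ bits, read as a binary number, give a number less than the coefficient of $x^{\|z\|}$ in $P_y$. Then $\sum_{z\in Z_y}x^{\|z\|}=P_y(x)$. Changing one digit of $y$ changes $Z_y$ in at most $2^a(\deg R+1)$ points.

We use Lemma~\ref{l:table} with $M=2^{3\kappa}$ and $b=2^{4\kappa+a}(\deg R+1)$, so that $s=O(\kappa2^{4\kappa})$. We use Lemma~\ref{l:code} with $h=2\ell(m+s)+\ell^8\kappa s$, so that $h$ and $h'$ are $o(L)$. For a tuple $\mathbf y=(y^{(1)},\dots,y^{(M)})\in\Omega^M$, let $\cC(\mathbf y)$ be the code assigned to the wiring for the sets $Z_{y^{(1)}},\dots,Z_{y^{(M)}}$. Since $\ell\leq2^\ell$, Lemma~\ref{l:code}(i) gives
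\begin{equation}\label{e:off}
W_{\cC(\mathbf y)}(x)\leq x^{L+h}\quad\text{for } x\geq2.
\end{equation}
Hence the list of values of $W_{\cC(\mathbf y)}$ on $\Theta\cup\{t\}$ has only $e^{O(L)}$ possibilities. It is therefore constant on a subset $\mathcal F$ of $\Omega^M$ of density at least $e^{-O(L)}$. Let $u$ be the common value at $t$. As $\mathcal F$ lies in the product of its $M$ projections, one of the projections $Y_0\subseteq\Omega$ has density at least $\exp(-O(2^{2\kappa}))$.

Let $Y$ be the set of strings that differ from some string of $Y_0$ in at most $2^{4\kappa}$ digits. By the bounded differences inequality \cite[Lemma~1.2]{McD}, a function on $\Omega$ that changes by at most $1$ when one digit is changed deviates from its mean by at least $\lambda$ on a set of density at most $2\exp(-2\lambda^2/N)$. Apply this to the Hamming distance from $Y_0$, with $\lambda=2^{4\kappa-1}$. It follows that $Y_0$ or $\Omega\setminus Y$ has density at most $2\exp(-2^{3\kappa-1})$. For large $\kappa$ this cannot be $Y_0$, which proves (iii).

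For $y\in Y$, there is $\mathbf y\in\mathcal F$ such that $Z_y$ is the set accepted by a circuit with the wiring of $\mathbf y$. Let $\cC_y=\cC(\mathbf y)$ and $c_y$ be assigned to this circuit. We have $P_y(\theta)=P_0(\theta)$ for $\theta\in\Theta$, and $P_y(t)=P_0(t)+R(t)y$. So Lemma~\ref{l:code}(ii) yields (i) and (ii), where $T=t^{\ell^3\kappa}$,
\begin{align*}
J&=t^{h'}(T-1)^sR(t),\\
w&=t^{h'}\Bigl(\frac{(T+\ell^2-1)^s-(T-1)^s}{\ell}\sum_{z\in\F^m}t^{\|z\|}+(T-1)^sP_0(t)\Bigr).
\end{align*}
Since $T\geq2^{8\kappa}$, we have $s=o(T)$, and so $(T+\ell^2-1)^s\leq2(T-1)^s$ for large $\kappa$. Thus $w\leq(\ell^m+2^a)Jt^L$. Also $u\leq Jt^L$ by \eqref{e:off}, and $\rad J\leq tTR(t)\leq L^{O(1)}$. Now (iv) follows. Finally, a prime $r$ that does not divide $tR(t)(t^{\ell^3}-1)$ is coprime to $J$ whenever $\kappa\equiv1\pmod{r-1}$, which gives (v).
\end{proof}

\subsection{Solutions of $x^n=1$ in groups and cosets}\label{s:ratios}

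Let $E$ be a positive integer and $D$ the set of its positive divisors. We write $\mathfrak M$ for the class of finite metabelian groups of exponent dividing $E$. It is closed under subgroups and direct products. By \eqref{e:mult}, the functions $e_B/e_A$ with $A,B\in\mathfrak M$ form a subgroup $\cE$ of the group $\Q_+^D$ of all functions from $D$ to $\Q_+$.

Let $\ell$ be a prime divisor of $E$, let $X\in\mathfrak M$, and let $\alpha$ be a homomorphism of $X$ onto the additive group of the field $\F$ of order $\ell$. For $a\in\F$ and $n\in D$, let $N_a(n)$ be the number of $x\in X$ with $\alpha(x)=a$ and $x^n=1$. Raising to powers coprime to $E$ shows that $N_a=N_1$ for all $a\neq0$. We call the function $t=N_1/N_0$ the {\em ratio} of $(X,\alpha)$, and denote the set of all ratios by $\cT_\ell$. For nonnegative numbers or functions $t$ and $t'$, put
$$
\widehat t=\frac{1-t}{1+(\ell-1)t},\qquad t*t'=\frac{t+t'+(\ell-2)tt'}{1+(\ell-1)tt'}.
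$$
These are the MacWilliams substitution and the rule for series composition in the Potts model, cf.~\cite{JVW}. The fractional linear map $t\mapsto\widehat t$ is an involution, and $\widehat{t*t'}=\widehat t\cdot\widehat{t'}$.

\begin{lemma}\label{l:closure}
If $t,t'\in\cT_\ell$, then $1+(\ell-1)t\in\cE$ and $tt',\,t*t'\in\cT_\ell$. Also $W_{c+\cC}(t)/W_{\cC}(t)\in\cT_\ell$ for every code $\cC\leq\F^N$ and every $c\in\F^N\setminus\cC$.
\end{lemma}

\begin{proof}
Let $t$ and $t'$ be the ratios of $(X,\alpha)$ and $(X',\alpha')$. Then $1+(\ell-1)t=e_X/e_{\ker\alpha}$. The subgroup of $X\times X'$ on which $\alpha=\alpha'$, with the homomorphism $\alpha$, has ratio $tt'$. The pair $(X\times X',\alpha+\alpha')$ has ratio $t*t'$. Finally, the preimage in $X^N$ of a set $Z\subseteq\F^N$ contains exactly $N_0(n)^NW_Z(t(n))$ solutions of $x^n=1$. So it remains to take the preimage of $\F c+\cC$ and map it onto $\F$ by the coefficient of $c$.
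\end{proof}

\begin{lemma}\label{l:examples}
Let $b\geq1$ and let $\ell^b$ divide $E$.
\begin{enumerate}
\item The indicator function of the multiples of $\ell^b$ lies in $\cT_\ell$.
\item If $\ell^{b+1}$ divides $E$, then $\cT_\ell$ contains the function equal to $0$, $1/\ell$ or $1$ according as $v_\ell(n)$ is less than, equal to or greater than $b$.
\item Let $p$ be a prime, $c,j\geq1$, $p^c\in D$ and $p^j\equiv1\pmod{\ell^b}$. Put $q(n)=(p^c/(n,p^c))^j$. There is $t\in\cT_\ell$ such that
$$
\widehat t(n)=\frac{1-q(n)}{1+(\ell^b-1)q(n)}
$$
for all $n\in D$ divisible by $\ell^b$. If $b=1$, then $t(n)=q(n)$ for these $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $X=C_{\ell^b}$. For (ii), map the group $C_{\ell^b}\wr C_\ell$ of exponent $\ell^{b+1}$ onto its top group. An element outside the base has order dividing $\ell^b$ exactly when the product of its $\ell$ coordinates is an $\ell$th power. So the ratio is $1/\ell$ if $v_\ell(n)=b$ and $1$ if $v_\ell(n)>b$. Now multiply it by the function in (i).

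For (iii), let $V\simeq C_{p^c}^j$ be the additive group of the Galois ring of characteristic $p^c$ and degree $j$. The roots of unity of order dividing $\ell^b$ in this ring give a Frobenius group $X=V\rtimes C_{\ell^b}$. If $\ell^b$ divides $n$, then the solutions of $x^n=1$ are all elements outside $V$ and $|V|/q(n)$ elements of $V$. Hence $N_0-N_1=|V|/q-|V|$ and $N_0+(\ell-1)N_1=|V|/q+(\ell^b-1)|V|$ at $n$, as required.
\end{proof}

If $p$ divides $E/n$ for a given $n$, then the choice $c=v_p(n)+1$ in (iii) gives $q(n)=p^j$. The last lemma of this section holds for all finite groups.

\begin{lemma}\label{l:forced}
Let $G$ be a finite group of exponent dividing $E$, let $n\in D$, and let $r$ be a prime not dividing $n$. If all prime divisors of $n$, or all prime divisors of $E/n$, are congruent to $0$ or $1$ modulo $r$, then $r$ does not divide $e_G(n)$.
\end{lemma}

\begin{proof}
In any finite group, the number of elements of order $k$ is divisible by $\varphi(k)$. In the first case this gives $e_G(n)\equiv1\pmod r$. In the second case, let $P$ be a Sylow $r$-subgroup of $G$. Then $C_G(P)=Z(P)\times K$, where $|K|$ is coprime to $r$. The action of $P$ by conjugation shows that $e_G(n)\equiv e_K(n)\pmod r$. If $x\in K$ and $x^n\neq1$, then the order of $x$ has a prime divisor congruent to $1$ modulo $r$. Hence $e_K(n)\equiv|K|\pmod r$.
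\end{proof}

\section{Proof of Theorem \ref{t:cong}}\label{s:cong}

From now on, $E$ has at least two prime divisors, and $D^*=D\setminus\{1,E\}$. Let $\Phi$ be the natural homomorphism from $\Q_+^D$ onto $\Q_+^D/\cE$. We write the latter group additively, so that
$$
\Phi(f)=\sum_{n\in D}\Phi_n(f(n))
$$
for certain homomorphisms $\Phi_n$ of $\Q_+$. Theorem~\ref{t:cong} says precisely that $\Phi_n$ is a congruence homomorphism for every $n\in D^*$.

For a prime $\ell$ and $n\in D$, we call the pair $(\ell,n)$ {\em admissible} if $\ell$ divides $n$ and $E/n$ has a prime divisor other than $\ell$. In this case put
$$
\Delta(\ell,n)=D\cap\{n,n\ell,n\ell^2,\dots\}\subseteq D^*.
$$
Note that $(\ell,n')$ is admissible for every $n'\in\Delta(\ell,n)$.

\begin{lemma}\label{l:admissible}
Let $(\ell,n)$ be admissible and $\Delta=\Delta(\ell,n)$.
\begin{enumerate}
\item There are $t_1,t_2\in\cT_\ell$ that agree outside $\Delta$, are positive on $\Delta$, and differ at $n$.
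\item The sum $\psi=\sum_{n'\in\Delta}\Phi_{n'}$ is a congruence homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
For each prime divisor $p\neq\ell$ of $E$, take the function from Lemma~\ref{l:examples}(iii) with $b=1$, $c=v_p(E)$ and $j=\ell-1$. Let $\tau\in\cT_\ell$ be the product of these functions and the indicator of the multiples of $\ell^{v_\ell(n)}$. If $v_\ell(n')<v_\ell(n)$, then $\tau(n')=0$. Otherwise $\tau(n')$ is the $(\ell-1)$th power of the largest divisor of $E/n'$ coprime to $\ell$. Thus $\tau(n)\geq2$, and $\tau(n')=\tau(n)$ if and only if $n'\in\Delta$.

Apply Lemma~\ref{l:progression} with $t=\tau(n)$ and $\Theta=\tau(D\setminus\Delta)$. By Lemma~\ref{l:closure}, for every $y\in Y$ the function
$$
\tau_y=W_{c_y+\cC_y}(\tau)/W_{\cC_y}(\tau)
$$
lies in $\cT_\ell$. It equals $(w+Jy)/u$ on $\Delta$ and does not depend on $y$ outside $\Delta$. Two different values of $y$ give (i).

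Since $\Phi(1+(\ell-1)\tau_y)=0$, the value
$$
\psi\bigl(u+(\ell-1)w+(\ell-1)Jy\bigr)
$$
is the same for all $y\in Y$. Hence (ii) follows from Lemma~\ref{l:blr}.
\end{proof}

Let $n\in D^*$ and let $p$ be a prime divisor of $E/n$. If $n$ has a prime divisor $\ell\neq p$, then $(\ell,n)$ is admissible. Otherwise $n$ is a power of $p$, and $(\ell,n)$ is admissible for $\ell=p$ because $E$ is not a prime power. The set $\Delta(\ell,n)\setminus\{n\}$ is either empty or equal to $\Delta(\ell,n\ell)$. By Lemma~\ref{l:admissible}(ii), $\Phi_n$ is a difference of two congruence homomorphisms, so it is one itself. Theorem~\ref{t:cong} is proved.

\section{Proof of Theorems \ref{t:main} and \ref{t:span}: local considerations}\label{s:local}

Let $n\in D^*$ and let $J$ be as in Theorem~\ref{t:cong}. The natural map from $\Q_+$ to $\prod_{r\mid J}\Q_r^\times/(1+J\Z_r)$ is onto, and $\Phi_n$ vanishes on its kernel. So there are homomorphisms $\Phi_{n,r}$ of the groups $\Q_r^\times$, with open kernels and almost all trivial, such that $\Phi_n(a)=\sum_r\Phi_{n,r}(a)$ for $a\in\Q_+$. Thus
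\begin{equation}\label{e:local}
\Phi(f)=\sum_{n\in D^*}\sum_r\Phi_{n,r}(f(n))\quad\text{whenever } f(1)=f(E)=1.
\end{equation}
In this section we show that many of the $\Phi_{n,r}$ are trivial.

Put $\cT_\ell(n)=\{t(n) : t\in\cT_\ell\}$. This set is closed under multiplication and under $*$. We call a prime $r$ a {\em pole} of $(\ell,n)$ if $v_r(\widehat a)<0$ for some $a\in\cT_\ell(n)$.

\begin{lemma}\label{l:pole}
Let $n\in\Delta\subseteq D^*$, and let $r$ be a pole of $(\ell,n)$ that does not divide $\ell-1$. Suppose that $t_1,t_2\in\cT_\ell$ agree outside $\Delta$, are positive on $\Delta$, and differ at $n$. If $\Phi_{n',r}=0$ for all $n'\in\Delta\setminus\{n\}$, then $\Phi_{n,r}=0$.
\end{lemma}

\begin{proof}
We may assume that $t_1(n)\neq1$, that is, $\widehat{t_1}(n)\neq0$. Choose $\sigma\in\cT_\ell$ with $v_r(\widehat\sigma(n))<0$, and put $t_{i,j}=t_i*\sigma*\dots*\sigma$ with $j$ copies of $\sigma$. Each pair $t_{1,j},t_{2,j}$ satisfies the hypotheses imposed on $t_1,t_2$. As $j\to\infty$, we have $\widehat{t_{1,j}}(n)\to\infty$ in $\Q_r$. So $t_{1,j}(n)$ tends to $\omega=-1/(\ell-1)$, which is an $r$-adic unit other than~$1$.

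In particular, there is $x\in\cT_\ell$, positive on $\Delta$, such that $x(n)$ is an $r$-adic unit other than $1$. Let $\Sigma$ be the finite set consisting of $r$ and all primes $p$ with $\Phi_{n',p}\neq0$ for some $n'\in\Delta$. Replacing $x$ by a power, we arrange that $x(n')\in1+p^2\Z_p$ whenever $n'\in\Delta$, $p\in\Sigma$ and $v_p(x(n'))=0$. We still have $x(n)\neq1$, since $x(n)$ is a positive rational. So $U=\{x(n)^k : k\in\Z_r\}$ is an open subgroup of $\Z_r^\times$. Replacing $t_1,t_2$ by $t_{1,j},t_{2,j}$ with $j$ large, we arrange that $\omega/t_1(n)\in U$.

For every positive integer $k$, the function
$$
f_k=\frac{1+(\ell-1)t_1x^k}{1+(\ell-1)t_2x^k}
$$
lies in $\cE$ and equals $1$ outside $\Delta$. By \eqref{e:local} and the hypothesis,
\begin{equation}\label{e:fk}
\Phi_{n,r}(f_k(n))=-\sum_{n'\in\Delta}\ \sum_{p\in\Sigma\setminus\{r\}}\Phi_{n',p}(f_k(n')).
\end{equation}
Let $n'\in\Delta$ and $p\in\Sigma\setminus\{r\}$. As $v_p(k)\to\infty$, the number $x(n')^k$ tends to $0$, $1$ or $\infty$ in $\Q_p$. Since $t_1(n')$ and $t_2(n')$ are positive rationals, $f_k(n')$ has a limit in $\Q_p^\times$ in all three cases. Hence there is $Q$ coprime to $r$ such that the right side of \eqref{e:fk} is the same for all positive multiples $k$ of $Q$.

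These multiples are dense in $\Z_r$. Therefore, $\Phi_{n,r}$ is constant on the finite nonzero values of the map
$$
z\mapsto\frac{\omega-t_1(n)z}{\omega-t_2(n)z},\qquad z\in U.
$$
This is a nonconstant fractional linear map with a zero in the open set $U$, so its values cover a neighborhood of $0$ in $\Q_r$. A homomorphism of $\Q_r^\times$ that is constant on a punctured neighborhood of $0$ is trivial.
\end{proof}

\begin{lemma}\label{l:poles}
Let $(\ell,n)$ be admissible and let $r$ not divide $\ell-1$. If $r$ is a pole of $(\ell,n')$ for every $n'\in\Delta(\ell,n)$, then $\Phi_{n,r}=0$.
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{l:admissible}(i) and \ref{l:pole}, using induction on $v_\ell(E/n)$.
\end{proof}

For the primes dividing $n$, we need the condition
\begin{equation}\label{e:E}
v_\ell(E)\geq v_\ell(p^{2\ell-2}-1)\quad\text{for all distinct primes $\ell$ and $p$ dividing $E$}.
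\end{equation}
It can always be achieved by replacing $E$ with a power of $E$.

\begin{lemma}\label{l:divides}
If \eqref{e:E} holds, $n\in D^*$ and a prime $\ell$ divides $n$, then $\Phi_{n,\ell}=0$.
\end{lemma}

\begin{proof}
We first show that $\ell$ is a pole of $(\ell,n)$. Put $b=v_\ell(n)$.

Suppose that $b=v_\ell(E)$. Then $E/n$ has a prime divisor $p\neq\ell$. By \eqref{e:E}, some power $q$ of $p$ is congruent to $1+\ell^b$ modulo $\ell^{b+1}$. Lemma~\ref{l:examples}(iii) gives $a\in\cT_\ell(n)$ with $\widehat a=(1-q)/(1+(\ell^b-1)q)$. The numerator has $\ell$-adic valuation $b$, and the denominator is divisible by $\ell^{b+1}$.

Suppose that $b<v_\ell(E)$. Then $1/\ell\in\cT_\ell(n)$ by Lemma~\ref{l:examples}(ii). If $\ell=2$, then $\cT_\ell(n)$ contains $a=\frac12\cdot(\frac12*\frac14)=\frac13$, and $\widehat a=\frac12$. If $\ell$ is odd, then it contains the $\ell$-adic units
$$
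\ell^{-1}*\ell^{-2}=\frac{\ell^2+2\ell-2}{\ell^3+\ell-1},\qquad \ell^{-2}*\ell^{-2}=\frac{2\ell^2+\ell-2}{\ell^4+\ell-1},
$$
which are congruent modulo $\ell$ but not modulo $\ell^2$. The residues of the units in $\cT_\ell(n)$ form a subgroup of $(\Z/\ell^2\Z)^\times$. Hence some $a\in\cT_\ell(n)$ is congruent to $1+\ell$ modulo $\ell^2$, and then $v_\ell(\widehat a)<0$.

If $(\ell,n)$ is admissible, the assertion now follows from Lemma~\ref{l:poles}. Otherwise $E/n$ is a power of $\ell$. Let $\Delta=\{n'\in D : v_\ell(n')=b\}$. For $n'\in\Delta\setminus\{n\}$, the pair $(\ell,n')$ is admissible, so $\Phi_{n',\ell}=0$. It remains to apply Lemma~\ref{l:pole} to the function $t_1$ from Lemma~\ref{l:examples}(ii) and $t_2=t_1^2$.
\end{proof}

\begin{lemma}\label{l:coprime}
Let $n\in D$, let $\ell$ and $p$ be distinct primes dividing $n$ and $E/n$, respectively, and let $q$ be a power of $p$ with $q\equiv1\pmod\ell$. Let $r$ be a prime that does not divide $\ell(\ell-1)q(q-1)$. Then $\Phi_{n,r}=0$ unless one of the following holds:
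\begin{enumerate}
\item $\ell\equiv4$ and $q^2\equiv1\pmod r$;
\item $\ell\equiv3$ and $q^3\equiv1\pmod r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses also hold for every element of $\Delta(\ell,n)$ in place of $n$. So by Lemma~\ref{l:poles}, it is enough to derive (i) or (ii) from the assumption that $r$ is not a pole of $(\ell,n)$. Note that $r$ is odd, and that $q\in\cT_\ell(n)$ by Lemma~\ref{l:examples}(iii).

We work over the field $\F_r$ of order $r$. Let $\Omega$ be the image of $\cT_\ell(n)$ in $\F_r\cup\{\infty\}$. Since $r\neq\ell$, the map $a\mapsto\widehat a$ induces an involution of $\F_r\cup\{\infty\}$, and by assumption $\infty\notin\widehat\Omega$. The sets $P=\Omega\cap\F_r^\times$ and $P'=\widehat\Omega\cap\F_r^\times$ are closed under multiplication and contain $q\neq1$ and $\widehat q\neq1$, respectively. So they are subgroups of $\F_r^\times$, of orders $k\geq2$ and $K\geq2$, say. The involution interchanges $0$ and $1$, whence
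$$
\widehat\Omega=P'\cup\{0\},\qquad \Omega\setminus\{\infty\}=P\cup\{0\},\qquad k\in\{K-1,K\}.
$$

Put $c=\ell-1$. The roots of the polynomial $\prod_{\beta\in P'}(1+cx-\beta(1-x))$ are simple, and they are exactly the points of $\Omega\setminus\{1,\infty\}$. Therefore,
$$
(1+cx)^K-(1-x)^K=K\ell\,(x+x^2+\dots+x^k),
$$
where the scalar is found from the coefficient of $x$. The coefficient of $x^2$ gives $(K-1)(c-1)=2$, that is, $c=(K+1)/(K-1)$.

If $K=2$, then $c=3$ and $k=2$, so (i) holds. If $K=3$, then $c=2$ and $r\neq3$. The coefficient of $x^3$ on the left is $9\neq0$, so $k=3$ and (ii) holds. If $K\geq4$, then $k\geq3$, and the coefficient of $x^3$ gives $(K-1)(K-2)(c^2-c+1)=6$. Substituting for $c$, we get $K(K-3)(K+1)=0$. As $4\leq K<r$, it follows that $K+1=0$ in $\F_r$. Then $c=0$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:span}: completion}\label{s:end}

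\begin{lemma}\label{l:initial}
Let $y\geq7$, and let the prime divisors of $E$ be exactly the primes not exceeding $y$. Then $\Phi_{n,r}=0$ for all $n\in D^*$ and all primes $r>y$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{l:coprime}. Since $\ell<r$ and $r\geq11$, its exceptional cases can occur only for $\ell=3$. If $n$ is even and $E/n$ has an odd prime divisor $p$, take $\ell=2$ and $q=p$.

Otherwise $n$ is odd or $E/n$ is a power of $2$. In both cases $E/n$ is even and $n$ has an odd prime divisor. Let $\ell$ be the least one. Then all primes less than $\ell$ divide $E/n$. If $\ell=3$, take $q=4$, and note that $r$ does not divide $4^3-1=63$.

Let $\ell\geq5$. The numbers $1,2,\dots,\ell-1,\ell+1$ are distinct modulo $r$, so they cannot all be roots of $x^{\ell-1}-1$ modulo $r$. Their prime divisors are less than $\ell$. Hence $p^{\ell-1}\not\equiv1\pmod r$ for some prime $p<\ell$, and we take $q=p^{\ell-1}$.
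\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t:main}(i)}]
Let $y=\max\{7,|G|\}$ and let $M$ be the product of all primes not exceeding $y$. Let $E$ be a power of $M$ that is divisible by $M|G|$ and satisfies \eqref{e:E}. Choose $s\geq1$ such that $\Phi_{n,r}$ vanishes on $1+r^s\Z_r$ for all $n\in D^*$ and $r\leq y$. Consider the regular wreath products
$$
X_1=(C_M)^s\wr G,\qquad X_2=(C_M)^s\wr C_{|G|}.
$$
They have the same order and the same base group $V$, their exponents divide $E$, and $X_2$ is metabelian. Put $f=e_{X_1}/e_{X_2}$, so that $f(1)=f(E)=1$.

We claim that every term $\Phi_{n,r}(f(n))$ in \eqref{e:local} is zero. By Lemmas~\ref{l:divides} and \ref{l:initial}, we may assume that $r\leq y$ and $r$ does not divide $n$. The Sylow $r$-subgroup of $V$ acts on $X_i\setminus V$ by conjugation, and all orbits have length divisible by $r^s$. So $e_{X_i}(n)\equiv e_V(n)\pmod{r^s}$ for $i=1,2$. Since $e_V(n)$ is coprime to $r$, we get $f(n)\in1+r^s\Z_r$, which proves the claim.

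Thus $f=e_B/e_A$ for some $A,B\in\mathfrak M$. This means that $X_1\times A=(V\times A)\rtimes G$ has the order type of the metabelian group $X_2\times B$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t:span}}]
Clearly (i) implies (ii). Assume (ii), and let $E$ be a common multiple of $m$, $|A|$ and $|B|$. Let $n$ and $r$ be as in (iii). By Lemma~\ref{l:forced} applied to $A$ and $B$, the number $n$ has a prime divisor of the required kind. Define a divisor $n'$ of $E$ by $v_p(n')=v_p(n)$ if $p$ divides $rm/n$, and $v_p(n')=v_p(E)$ otherwise. Then $(n',m)=n$, so $f(n')=f(n)$. By the same lemma, $E/n'$ has a prime divisor congruent to neither $0$ nor $1$ modulo $r$. This prime divides $m/n$, so (iii) holds.

Assume (iii). Taking $n=1$ and $n=m$, we see that $f(1)=1$ and that only prime divisors of $m$ occur in $f(m)$. Multiplying $f$ by integer powers of the functions $e_{C_\ell}$, where $\ell$ runs over the prime divisors of $m$, affects neither (i) nor (iii). So we may assume that $f(m)=1$.

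Consider the finitely many triples of primes $(r,\ell,p)$ such that $r$ occurs in a value of $f$, while $\ell$ and $p$ divide $m$ and are congruent to neither $0$ nor $1$ modulo $r$. In such a triple $r$ is odd. Choose a primitive root $g$ modulo $r$ with $g\not\equiv3$. This is possible because if $3$ is a primitive root, then its inverse is another one. Also $g\not\equiv4$, since $4$ is a square. By Dirichlet's theorem, there are primes $\ell_2>\ell_1>rm$ such that
\begin{gather*}
\ell_1\equiv\ell_2\equiv g\pmod r,\qquad \ell_1\equiv1\pmod\ell,\\
\ell_2\equiv1\pmod{\ell_1},\qquad \ell_2\equiv-1\pmod{8p(r-1)}.
\end{gather*}
Put $q=p^{(\ell_2-1)/2}$. By the last congruence and quadratic reciprocity, $q\equiv1\pmod{\ell_2}$. The same congruence gives $q\equiv p^{-1}\pmod r$. Therefore, each of
\begin{equation}\label{e:path}
(\ell,\ell_1,\ell_1),\qquad(\ell_1,\ell_2,\ell_2),\qquad(\ell_2,p,q)
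\end{equation}
satisfies the congruence conditions imposed on $(\ell,p,q)$ in Lemma~\ref{l:coprime}. None of them is exceptional. For the last two, this follows from the choice of $g$. For the first, an exception would force $r=3$ and $\ell\equiv4\equiv1\pmod r$.

Let $E$ satisfy \eqref{e:E} and be divisible by $6m$ and by all the primes $\ell_1$, $\ell_2$ chosen above. We claim that every term $\Phi_{n,r}(f(n))$ in \eqref{e:local} has finite order. If $v_r(f(n))=0$, this holds because an open subgroup of $\Z_r^\times$ has finite index. If $r$ divides $n$, the term is zero by Lemma~\ref{l:divides}.

In the remaining case, (iii) applied to $(n,m)$ gives a triple $(r,\ell,p)$ as above such that $\ell$ divides $n$ and $p$ divides $E/n$. Each of $\ell_1$ and $\ell_2$ divides $n$ or $E/n$. So for one of the triples in \eqref{e:path}, the first entry divides $n$ and the second divides $E/n$. Then $\Phi_{n,r}=0$ by Lemma~\ref{l:coprime}, and the claim is proved.

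It follows that $f^k=e_B/e_A$ on $D$ for some $k\geq1$ and $A,B\in\mathfrak M$. The values of both sides at $n$ depend only on $(n,E)$, so (i) holds.
\end{proof}

For the last part of Theorem~\ref{t:main}, we need an invariant of solvable groups. Given a set of primes $\tau$, let $\nu_\tau(G)$ be the number of $\tau$-elements of $G$. It is odd if $2\notin\tau$. Let $\sigma$ be the set of primes congruent to $1$ modulo $3$, and put
$$
\iota(G)=\nu_\sigma(G)\,\nu_{\sigma\cup\{3\}}(G)\in(\Z/8\Z)^\times.
$$

\begin{lemma}\label{l:parity}
If $G$ is a finite solvable group, then $\iota(G)\in\{1,3\}$.
\end{lemma}

\begin{proof}
We argue by induction on $|G|$. Let $V$ be a minimal normal subgroup of $G$, say a $p$-group, and let $Q=G/V$. Let $\tau$ be $\sigma$ or $\sigma\cup\{3\}$. If $p\in\tau$, then $\nu_\tau(G)=|V|\nu_\tau(Q)$. If $p\notin\tau$, then by the Schur--Zassenhaus theorem, $\nu_\tau(G)$ is the sum of $|[V,g]|$ over the $\tau$-elements $g$ of $Q$.

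Let $p=2$. If $[V,g]\neq1$, then $4$ divides $|[V,g]|$, and the distinct elements $g$ and $g^{-1}$ contribute equally. So $\iota(G)=\iota(C_Q(V))$.

Let $p$ be odd. If $p\notin\tau$, then
$$
\nu_\tau(G)-\nu_\tau(Q)=\sum_C\varphi(|C|)\bigl(|[V,C]|-1\bigr),
$$
where $C$ runs over the nontrivial cyclic $\tau$-subgroups of $Q$. Every term is divisible by $4$. If a term is not divisible by $8$, then $|C|$ is a power of a prime $\ell$, we have $\ell\equiv p\equiv3\pmod4$, and $|[V,C]|$ is an odd power of $p$. Since $|[V,C]|\equiv1\pmod\ell$, the prime $p$ is then a square modulo $\ell$. This is impossible if $\ell=3$ and $p\equiv2\pmod3$. By quadratic reciprocity, it is also impossible if $p=3$ and $\ell\in\sigma$.

Consequently, $\iota(G)=|V|^2\iota(Q)=\iota(Q)$ if $p\in\sigma$, and $\iota(G)=|V|\iota(Q)$ if $p=3$. If $p\equiv2\pmod3$, then both factors of $\iota$ change by the same residue, $0$ or $4$, modulo $8$, and so $\iota(G)=\iota(Q)$. As $\{1,3\}$ is a subgroup of $(\Z/8\Z)^\times$, the lemma follows.
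\end{proof}

It remains to deduce items (ii) and (iii) of Theorem~\ref{t:main}. The function $f=e_G$ satisfies condition (ii) of Theorem~\ref{t:span} with $m=|G|$. Hence $e_G^ke_A=e_B$ for some $k\geq1$ and finite metabelian groups $A$ and $B$, which is item (ii). The residue $\iota$ depends only on the order type and is multiplicative on direct products. Since $\iota(A_5)=1\cdot21\equiv5\pmod8$, Lemma~\ref{l:parity} shows that in the situation of item (iii), $5^k$ is congruent to $1$ or $3$ modulo $8$. Thus $k$ is even, and the proof of Theorem~\ref{t:main} is complete.

\end{document}
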